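\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}

\title{Planes, Quadrics and Nonresonance for Hyperplane Arrangement Complements}
\author{Claude}
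\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a combinatorial formula for the second cohomology of a complex rank-one local system on a hyperplane arrangement complement, provided that every flat of rank at most three with trivial monodromy contains at least $N$ hyperplanes, where $N$ is an absolute constant. In $\PP^3$ this yields a necessary and sufficient condition for nonresonance: the only obstructions are two skew pencils, coplanar resonant lines, and resonant lines on the two rulings of a quadric. As an application, every monodromy eigenvalue of order at least $N$ has combinatorially determined multiplicity on the second cohomology of the Milnor fiber, and on all of its cohomology groups in rank four.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

Let $\calA$ be a hyperplane arrangement in the complex projective space $\PP^n$, with complement $M(\calA)$ and intersection lattice $L(\calA)$. By Orlik and Solomon \cite{OS}, the Betti numbers of $M(\calA)$ can be read off from $L(\calA)$. It is a long-standing problem to do the same for the cohomology of a complex rank-one local system $\LL$. The case of constant monodromy is the problem of computing the monodromy on the cohomology of the Milnor fiber \cite{CS,PS}.

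Write $m\colon\calA\to\CC^\times$ for the monodromy map of $\LL$. For a flat $\calF\subseteq\calA$, let $r(\calF)$ be its rank and put $m(\calF)=\prod_{H\in\calF}m(H)$. An irreducible flat with $r(\calF)\le n$ and $m(\calF)=1$ is called \textbf{resonant}, and $\RF(\calA,\LL)$ denotes the set of these flats. The pair $(\calA,\LL)$ is \textbf{nonresonant} if $H^p(M(\calA),\LL)$ vanishes for $p\neq n$.

\begin{ques}[{\cite[Question 1.1]{Xie}}]\label{ques: main}
Can the nonresonance of $(\calA,\LL)$ be decided from $L(\calA)$ and $m$?
\end{ques}

Combinatorial sufficient conditions were found by Esnault--Schechtman--Viehweg \cite{ESV}, Schechtman--Terao--Varchenko \cite{STV} and Cohen--Dimca--Orlik \cite{CDO}. Xie refined them as follows.

\begin{thm}[{\cite[Theorem 1.4]{Xie}}]\label{thm: Xie}
If $\calA\neq\emptyset$ and $(\calA,\LL)$ is not nonresonant, then there is a nonzero map $\lambda\colon\RF(\calA,\LL)\to\NN$ such that $\sum_{\calF\ni H}\lambda(\calF)$ is independent of $H\in\calA$.
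\end{thm}

This gives no information when the resonant flats are evenly distributed among the hyperplanes. For line arrangements, Xie, Yu and Zheng recently went further by combining the Hodge index theorem with Hirzebruch's inequality.

\begin{thm}[{\cite[Theorem 1.6]{XYZ}}]\label{thm: XYZ}
For an essential line arrangement, the monodromy on the first cohomology of the Milnor fiber has no eigenvalue of order at least $6$.
\end{thm}

In this paper we treat degree two. Here eigenvalues of every large order do occur below the top degree, so there is no such vanishing theorem. We prove instead an exact combinatorial formula.

We call $(\calA,\LL)$ \textbf{$N$-thick} if every nonempty flat $\calF$ with $r(\calF)\le3$ and $m(\calF)=1$ contains at least $N$ hyperplanes. There is no restriction on the number or the position of these flats. A partition of $\calA$ is \textbf{neutral} if each block is a flat $\calF$ of rank $2$ with $m(\calF)=1$. We consider two kinds of structures.
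\begin{enumerate}
\item A \textbf{plane structure} is a neutral partition such that $r(\calF\cup\calG)=3$ for any two distinct blocks $\calF,\calG$.
\item A \textbf{quadric structure} is an unordered pair of neutral partitions such that $r(\calF\cup\calG)=4$ for distinct blocks of the same partition, and $r(\calF\cup\calG)=3$ for blocks of different partitions.
\end{enumerate}
Let $s(\calA,\LL)$ be the total number of plane structures and quadric structures. It depends only on $L(\calA)$ and $m$.

\begin{thm}\label{main: formula}
There is an absolute constant $N$ with the following property. Let $\calA$ be a hyperplane arrangement of rank at least $4$ in $\PP^n$, and let $\LL$ be a complex rank-one local system such that $(\calA,\LL)$ is $N$-thick. Then $H^p(M(\calA),\LL)=0$ for $p\le1$, and
\[
\dim H^2(M(\calA),\LL)=s(\calA,\LL),
\]
unless $\calA$ is the union of two flats $\calF,\calG$ of rank $2$. In that case the dimension is $(\#\calF-2)(\#\calG-2)$ if $m(\calF)=1$, and $0$ otherwise.
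\end{thm}

The Euler characteristic of $M(\calA)$ is combinatorial. Hence Question \ref{ques: main} has a positive answer for thick pairs in $\PP^3$.

\begin{cor}\label{main: criterion}
Let $\calA$ be an essential arrangement in $\PP^3$ and suppose that $(\calA,\LL)$ is $N$-thick. Then $L(\calA)$ and $m$ determine $\dim H^p(M(\calA),\LL)$ for all $p$. The pair is nonresonant if and only if it has no plane structure, no quadric structure, and no neutral partition with two blocks.
\end{cor}

If $\zeta^{\#\calA}=1$, then the $\zeta$-eigenspace in the cohomology of the Milnor fiber is the cohomology of the local system with $m\equiv\zeta$ \cite{CS}. When $\zeta$ has order $k$, this local system is $k$-thick for \emph{every} arrangement.

\begin{cor}\label{main: Milnor}
Let $\calA$ be any arrangement of rank at least $4$, and let $\zeta$ be a root of unity of order $k\ge N$. The multiplicity of $\zeta$ as a monodromy eigenvalue on the second cohomology of the Milnor fiber is determined by $L(\calA)$. It is given by Theorem \ref{main: formula}, with $m(\calF)=1$ read as $k\mid\#\calF$. If $\calA$ has rank $4$, then the multiplicity of $\zeta$ is determined by $L(\calA)$ in every degree.
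\end{cor}

Both kinds of structures occur for every $k\ge N$. The irreducible arrangements
\[
(x_1^k-x_0^k)(x_2^k-x_0^k)(x_3^k-x_0^k)=0
\qquad\text{and}\qquad
\prod_{i,j=1}^k(x_0+ix_1+jx_2+ijx_3)=0
\]
have $s=1$, coming from a plane structure and a quadric structure respectively.

The proof runs as follows. The Hodge--Riemann relations turn a class in $H^2$ into a weight on the resonant flats which is balanced as in Theorem \ref{thm: Xie}. This weight also satisfies a linear inequality for each surface on which $\LL$ is nontrivial, and for each surface to which the class is orthogonal. By the polynomial method we construct a surface of small degree that violates the inequality. Finally we show that a surface of small degree on which $\LL$ is trivial must be a plane or a quadric.

The use of Hodge theory on a cyclic cover follows \cite{XYZ}, and Lemma \ref{lem: H1} is essentially their argument. The use of an auxiliary surface together with the Cayley--Salmon theorem is borrowed from Guth and Katz \cite{GK}, and Lemma \ref{lem: auxiliary} contains a weak complex form of an incidence bound of Elekes and T\'oth \cite{ET}. Planes and quadrics play a similar role in the work of Ciliberto and Di Gennaro on the factoriality of nodal threefolds \cite{CDG}. Our constant $N$ is effective but very large, since it depends on the constant in the complex Szemer\'edi--Trotter theorem. We do not address Question \ref{ques: main} for pairs that are not thick.

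In \S\ref{section: preliminary} we collect the incidence bounds and the Hodge theory that we need. Theorem \ref{main: formula} is proved in \S\ref{section: nonresonance}.

\section{Preliminaries: Incidence Bounds and Cyclic Covers}\label{section: preliminary}

The goal of this section is Lemma \ref{lem: H2}, which identifies $H^2(M(\calA),\LL)$ with a part of the cohomology of a projective variety.

From now on we identify a flat of rank at most $n$ with the intersection of its hyperplanes. For a linear subspace $Z$ we put $m(Z)=\prod_{H\supseteq Z}m(H)$. For a finite set $\calB$ of hyperplanes, $b$ denotes its cardinality and $b_Z$ the number of its members containing $Z$. The numbers $a,a_Z$ and $c,c_Z$ are attached in the same way to $\calA$ and $\calC$.

\subsection{Incidence Bounds}

We quote three results. In the first two, $\calB$ is a finite set of lines in $\PP^2$.

\begin{thm}[{\cite[Proposition 11.3.1]{La}}]
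If $b_x\le 2b/3$ for every point $x$, then $\sum_{b_x\ge2}b_x\ge b^2/3+b$.
\end{thm}

Subtracting this from $\sum b_x(b_x-1)=b^2-b$ gives $\sum_{b_x\ge 2} b_x(b_x-2)\le 2b^2/3$. So under the same hypothesis
\begin{equation}\label{eqn: Langer}
\sum_{b_x\ge20}b_x(b_x+1)\le\frac79\,b^2 .
\end{equation}

\begin{thm}[Complex Szemer\'edi--Trotter theorem, \cite{To,Za}]
For $k\ge2$, the number of points with $b_x\ge k$ is $O(b^2/k^3+b/k)$, with an absolute implied constant.
\end{thm}

Summing over dyadic ranges, we get an absolute constant $C_0\ge1$ such that for $K\ge2$ and $T>0$,
\begin{equation}\label{eqn: ST}
\sum_{K\le b_x\le T}b_x^2\le C_0\left(b^2/K+bT\right).
\end{equation}
Call a nonempty finite set $\calC$ of planes in $\PP^3$ \textbf{$\theta$-spread} if $c_p\le\theta c$ for every point $p$. Applying \eqref{eqn: ST} in a general plane, we obtain for such a set
\begin{equation}\label{eqn: ST lines}
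\sum_{L\text{ a line},\ c_L\ge K}c_L^2\le C_0(1/K+\theta)\,c^2 .
\end{equation}

An irreducible surface in $\PP^3$ is \textbf{ruled} if it is covered by lines.

\begin{thm}[Cayley--Salmon, see \cite{Ko}]\label{thm: Salmon}
An irreducible surface of degree $e$ in $\PP^3$ that is not ruled contains at most $e(11e-24)$ lines.
\end{thm}

\subsection{Cyclic Covers}\label{subsection: covers}

In the rest of this section, $\calA$ is an essential arrangement in $\PP^n$ with $n\in\{2,3\}$, the local system $\LL$ has finite order, and $(\calA,\LL)$ is $20$-thick. In particular $m(H)\ne1$ for all $H\in\calA$.

Let $Y$ be the wonderful compactification of $M=M(\calA)$ \cite{DCP}. It is obtained by blowing up the irreducible flats that are points and then, if $n=3$, the proper transforms of those that are lines. These proper transforms are pairwise disjoint. The boundary is a simple normal crossing divisor, with one component $E_F$ for each irreducible flat $F$ of rank at most $n$. Let $h$ be the pull-back of the hyperplane class. For each $H\in\calA$,
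\begin{equation}\label{eqn: h}
h=\sum_{F\subseteq H}E_F\quad\text{in }\Pic(Y).
\end{equation}
Thus the $E_F$ generate $\Pic(Y)$.

Let $D$ be the union of the $E_F$ with $F$ not resonant, and let $j\colon U=Y\setminus D\to Y$ be the inclusion. Then $\LL$ extends to $U$. Its monodromy around each component of $D$ is nontrivial, so $j_!\LL=Rj_*\LL$.

Let $\rho\colon X\to Y$ be the normalization of $Y$ in the cyclic cover of $M$ defined by $\LL$, and let $G$ be the Galois group. For a suitable faithful character $\chi$ of $G$, the $\chi$-eigensheaf of $\rho_*\CC$ is $j_!\LL$. Hence
\[
H^p(X,\CC)_\chi\simeq H^p(U,\LL).
\]
The variety $X$ is projective with quotient singularities. So it is $\QQ$-factorial, and its cohomology has a pure Hodge structure satisfying the hard Lefschetz theorem and the Hodge--Riemann relations \cite{St,Sa}. Fix an ample class $A$ on $Y$. Since $H^0(X,\CC)_\chi=0$, every class in $H^1(X,\CC)_\chi$ or $H^2(X,\CC)_\chi$ is primitive for $\rho^*A$.

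Each component of $\rho^{-1}(D)$ is fixed pointwise by a nontrivial element of $G$. As $\chi$ is faithful,
\begin{equation}\label{eqn: restriction}
\text{every class in $H^*(X,\CC)_\chi$ restricts to zero on every component of $\rho^{-1}(D)$.}
\end{equation}

\subsection{Comparison with the Complement}

The Leray spectral sequence of $M\subseteq U$ reads
\[
E_2^{p,q}=\bigoplus_{I\subseteq\RF(\calA,\LL),\ \#I=q}H^p\Big(U\cap\bigcap_{F\in I}E_F,\ \LL\Big)\ \Longrightarrow\ H^{p+q}(M,\LL).
\]
A resonant divisor $E_F$ meets $E_H$ transversally for each $H\supseteq F$. Two resonant divisors meet only if they are $E_p$ and $E_L$ for a point $p$ on a line $L$, and then $E_p\cap E_L$ meets $E_H$ transversally for each $H\supseteq L$. Since $m(H)\neq1$, we get $E_2^{0,q}=0$ for all $q$. Therefore $H^1(M,\LL)\simeq H^1(U,\LL)$, and there is an exact sequence
\begin{equation}\label{eqn: Gysin}
0\longrightarrow H^2(U,\LL)\longrightarrow H^2(M,\LL)\longrightarrow\bigoplus_{F\in\RF(\calA,\LL)}H^1(E_F\cap U,\LL)\longrightarrow H^3(U,\LL),
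\end{equation}
whose last arrow is the sum of the Gysin maps.

\begin{lem}[cf.\ \cite{XYZ}]\label{lem: H1}
Let $n=2$ and put $D_0=ah-\sum_{x\in\RF(\calA,\LL)}a_xE_x$. Then $D_0^2>0$ and $H^1(M,\LL)=0$.
\end{lem}

\begin{proof}
For the first claim we show that $\sum_{a_x\ge20}a_x^2<a^2$. This follows from \eqref{eqn: Langer}, unless some point $y$ has $2a/3<a_y<a$. In that case, counting pairs of lines that miss $y$ gives
\[
\sum_{x\ne y,\ a_x\ge20}a_x^2\le2\sum_{x\ne y,\ a_x\ge20}(a_x-1)(a_x-2)\le2(a-a_y)^2<a^2-a_y^2 .
\]

Now let $\alpha\in H^1(X,\CC)_\chi$ be of pure Hodge type and put $\eta=\sqrt{-1}\,\alpha\cup\overline\alpha$. This is a real $(1,1)$-class with $\eta^2=0$. Summing \eqref{eqn: h} over $H$ shows that $D_0$ is represented by a divisor supported on $D$. So $\eta\cdot\rho^*D_0=0$ by \eqref{eqn: restriction}. The Hodge index theorem gives $\eta=0$, and the Hodge--Riemann relations give $\alpha=0$.
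\end{proof}

\begin{lem}\label{lem: H2}
Let $n=3$. Then $H^1(M,\LL)=0$ and $H^2(M,\LL)\simeq H^2(X,\CC)_\chi$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lem: H1} applied to a general plane section, by the Lefschetz theorem of \cite{HL}. For the second, we show that the last map in \eqref{eqn: Gysin} is injective.

Let $p$ be a resonant point. Then $E_p\cap U$ is the open set $U$ attached to the localization of $\calA$ at $p$. This localization is an essential $20$-thick line arrangement, so $H^1(E_p\cap U,\LL)=0$ by Lemma \ref{lem: H1}.

Let $L$ be a resonant line. Then $E_L=L\times\PP^1$ and $E_L\cap U=L'\times P'$, where $L'=\{x\in L\mid m(x)=1\}$ and $P'$ is $\PP^1$ with $a_L$ points removed. The local system is an exterior product, and it is nontrivial on $P'$. So $H^1(E_L\cap U,\LL)=0$ unless $L'=L$, in which case it equals $H^0(L)\otimes H^1(P',\LL)$.

Suppose $L'=L$. A point where a plane of $\calA$ crosses $L$ then lies on at least two planes not containing $L$, so it is an irreducible flat. Since $\calA$ is essential, the number $t$ of these points is at least $2$. The normal bundle of $E_L$ has degree $1-t\ne0$ on $L\times\{\mathrm{pt}\}$. The Gysin map followed by restriction to $E_L\cap U$ is the cup product with the Chern class of this bundle, so it is injective. Since the divisors $E_L$ are pairwise disjoint, the sum of the Gysin maps is injective.
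\end{proof}

\section{Nonresonance Theorems}\label{section: nonresonance}

We first interpret $s(\calA,\LL)$ geometrically and show that it is a lower bound for $\dim H^2$. Any further class gives a system of weights (Proposition \ref{prop: weights}), which we then rule out.

Until \S\ref{subsection: proof}, $\calA$ is an essential arrangement in $\PP^3$, the local system $\LL$ has finite order, and $(\calA,\LL)$ is $N$-thick for some $N\ge1000$. We keep the notation of \S\ref{subsection: covers}.

An irreducible surface $S\subset\PP^3$ is called \textbf{split} if $S\notin\calA$ and $\LL$ is trivial on a dense Zariski-open subset of $S\cap M$. Equivalently, $G$ permutes freely the components of $\rho^{-1}(\widetilde S)$, where $\widetilde S\subset Y$ is the proper transform. Let $\calS$ be the set of split planes and split smooth quadrics.

\subsection{Main Tools}

\begin{prop}\label{prop: lower bound}
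We have $\#\calS=s(\calA,\LL)\le\dim H^2(M,\LL)$.
\end{prop}

\begin{proof}
Let $S\notin\calA$ be a plane or a smooth quadric. It is simply connected and its plane sections are reduced. Moreover, an irreducible conic lies in only one plane. So $S$ is split if and only if, for every $H\in\calA$, each component of $H\cap S$ is a line $L$ with $m(L)=1$. For a plane, these lines form a plane structure. For a quadric, each $H$ contains one such line from each ruling, and the two rulings give a quadric structure.

Conversely, the lines of a plane structure meet pairwise, and they are not concurrent because $\calA$ is essential. So they span a plane, which is not in $\calA$ because the blocks are disjoint. This plane is split. In a quadric structure, the members of a block of one partition lie in distinct blocks of the other, so both partitions have at least three blocks. Three lines of the first partition lie on a unique smooth quadric. This quadric contains every line of the second partition, since such a line meets it in three points. For the same reason it contains every line of the first. So it is split. This proves $\#\calS=s(\calA,\LL)$.

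For $S\in\calS$, choose a component $S^+$ of $\rho^{-1}(\widetilde S)$ and put
\[
v_S=\sum_{g\in G}\chi(g)[gS^+]\in H^2(X,\CC)_\chi .
\]
By Lemma \ref{lem: H2} it suffices to show that the $v_S$ are linearly independent. Let $P\subset Y$ be the preimage of a general plane. Then $X_P=\rho^{-1}(P)\to P$ is the cover of \S\ref{subsection: covers} for the plane section of $\calA$. Let $D_0$ be the class on $P$ from Lemma \ref{lem: H1}. By the description above, for $S\in\calS$,
\[
D_0\cdot(\widetilde S\cap P)=a\deg S-\sum_{L\subset S\text{ a resonant line}}a_L=0 .
\]
The divisors $gS^+$, for $g\in G$ and $S\in\calS$, cut out nonzero effective divisors on $X_P$ without common components. Each component maps onto one of the irreducible curves $\widetilde S\cap P$, so it is orthogonal to $\rho^*D_0$. Since $D_0^2>0$, the classes of these components span a negative definite subspace.

Write a real linear relation among them as $Z_1\equiv Z_2$, with $Z_1,Z_2$ effective and without common components. Then $Z_1^2=Z_1\cdot Z_2\ge0$, so both classes vanish, and $Z_1=Z_2=0$. Hence the components are linearly independent, and so are the $v_S$.
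\end{proof}

\begin{prop}\label{prop: weights}
Suppose that $\dim H^2(M,\LL)>\#\calS$. Then there are real numbers $w_F\ge0$, indexed by the resonant flats, with the following properties.
\begin{itemize}
\item[(W1)] For every $H\in\calA$, we have $\sum_{F\subset H}w_F=1$.
\item[(W2)] If an irreducible surface $S\subset\PP^3$ is not split, or belongs to $\calS$, then
\[
\sum_F w_F\,\mult_F(S)\le\deg S .
\]
\end{itemize}
Here $\mult_F(S)$ is the multiplicity of $S$ at a general point of $F$.
\end{prop}

\begin{proof}
For a prime divisor $T\subset X$ and $\omega\in H^2(X,\CC)_\chi$, put $\ell_T(\omega)=\int_T\omega\cup\rho^*A$. This functional vanishes on classes of type $(2,0)$ and $(0,2)$, and $\ell_{gT}=\chi(g)\ell_T$ for $g\in G$. In particular $\ell_T=0$ if the stabilizer of $T$ in $G$ is nontrivial.

By the hypothesis and Lemma \ref{lem: H2}, there is a nonzero class $\omega\in H^2(X,\CC)_\chi$ of pure Hodge type with $\ell_{S^+}(\omega)=0$ for all $S\in\calS$. Define a homomorphism
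\[
\gamma\colon\Pic(Y)\longrightarrow\RR,\qquad \gamma(B)=\pm\int_X\omega\cup\overline\omega\cup\rho^*B ,
\]
taking the minus sign exactly when $\omega$ has type $(1,1)$. Since $\omega$ is primitive, $\gamma(A)>0$. By \eqref{eqn: restriction}, $\gamma(E_F)=0$ whenever $F$ is not resonant.

Let $B\subset Y$ be a prime divisor such that $\ell_T(\omega)=0$ for every component $T$ of $\rho^{-1}(B)$. We claim that $\gamma(B)\ge0$. Indeed, $\gamma(B)$ is a positive combination of the numbers $\pm\int_{\widehat T}\omega\cup\overline\omega$, where $\widehat T$ is a resolution of $T$. These are nonnegative if $\omega$ has type $(2,0)$ or $(0,2)$. If $\omega$ has type $(1,1)$, its real and imaginary parts are orthogonal on $\widehat T$ to the pull-back of $A$, which has positive square. The claim then follows from the Hodge index theorem.

If $F$ is resonant, then $\LL$ is nontrivial on $E_F\cap U$, so the components of $\rho^{-1}(E_F)$ have nontrivial stabilizers. Hence $w_F:=\gamma(E_F)\ge0$. The boundary divisors generate $\Pic(Y)$ and $\gamma\ne0$, so some $w_F$ is positive. By \eqref{eqn: h} we get $\gamma(h)>0$. Rescale $\omega$ so that $\gamma(h)=1$. Then \eqref{eqn: h} gives (W1), and also (W2) for $S\in\calA$. For any other $S$ as in (W2), the claim applies to $\widetilde S$, and
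\[
0\le\gamma(\widetilde S)=\deg S-\sum_Fw_F\mult_F(S).\qedhere
\]
\end{proof}

\subsection{Split Surfaces}

The next two lemmas show that (W2) holds for all ruled surfaces and all surfaces of small degree.

\begin{lem}\label{lem: ruled}
Suppose that $\calA$ is not the union of two flats of rank $2$. Then every split ruled surface belongs to $\calS$.
\end{lem}

\begin{proof}
Let $S$ be split, ruled, and not a plane. Let $\ell$ be a general member of an irreducible one-parameter family of lines covering $S$. Then $\LL$ is trivial on a dense open subset of $\ell$, so $m(x)=1$ for all $x\in\ell$. Hence, for each $H\in\calA$, the point $\ell\cap H$ lies on a second plane of $\calA$. As $\ell$ varies, this point is therefore either constant or sweeps out a line $L_H\subset H$ which is a flat.

Suppose it is a constant point $o$ for some $H$. Choose $H'\in\calA$ with $o\notin H'$. Then $\ell\cap H'$ is not constant, so $S$ is the plane spanned by $o$ and $L_{H'}$, a contradiction. Thus $L_H$ is defined for every $H$, and $\ell$ meets it in a general point.

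Two distinct lines $L_H$ are skew, since otherwise $\ell$ would lie in their span. By the hypothesis there are at least three of them. So $\ell$ is a transversal to three skew lines, and $S$ is the smooth quadric containing them.
\end{proof}

\begin{lem}\label{lem: nonruled}
There are absolute constants $\theta_0,\epsilon_0>0$ such that, if $\calC\subseteq\calA$ is $\theta_0$-spread, then every split surface that is not ruled has degree at least $\epsilon_0c$.
\end{lem}

\begin{proof}
Let $S$ be such a surface, of degree $e\ge3$. Let $\Gamma$ be its section by a general plane. This is an irreducible curve, and its multiplicities $\mu_x$ satisfy $\sum_x\mu_x(\mu_x-1)\le e^2$. For a line $L\subset S$, let $\mu_L$ be the multiplicity of $\Gamma$ at its point on $L$. By Theorem \ref{thm: Salmon},
\begin{equation}\label{eqn: mu}
\sum_{L\subset S}\mu_L^2\le 11e^2+2\sum_x\mu_x(\mu_x-1)\le13e^2 .
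\end{equation}

Let $\Sigma$ be the set of branches of $\Gamma$ whose center lies on a plane of $\calC$. We claim that $\#\Sigma\le16e^2$. At most $e^2$ branches are centered at singular points of $\Gamma$, and at most $11e^2$ at smooth points on lines of $S$.

Any other center is a smooth point of $S$ on a component $\Delta$ of some $H\cap S$, where $\Delta$ is not a line. The curve $\Delta$ lies in no other plane. Since $S$ is split and $m(H)\neq1$, the plane $H$ must be tangent to $S$ along $\Delta$. So the Gauss map of $S$ is constant on $\Delta$, and $\Delta$ lies on the Hessian surface, which has degree $4(e-2)$. A surface contained in its Hessian is developable, hence ruled. So there are at most $4e^2$ centers of this last kind, which proves the claim.

For a branch $\beta$ of $\Gamma$, let $\mu_\beta$ be its multiplicity and $\nu_\beta>\mu_\beta$ its intersection number with its tangent line. Every other line through its center meets it with multiplicity $\mu_\beta$. If $g$ is the geometric genus of $\Gamma$, then Pl\"ucker's formula gives
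\[
\sum_\beta(\mu_\beta+\nu_\beta-3)=3e+6(g-1)\le3e^2,
\]
and every summand is nonnegative. Hence $\sum_{\beta\in\Sigma}\nu_\beta\le3e^2+2\#\Sigma\le35e^2$.

As the plane of $\Gamma$ is general, a point of $\Gamma$ on two planes of $\calC$ lies on a line of $S$. By B\'ezout's theorem,
\[
ce\le\sum_{L\subset S}\mu_Lc_L+35e^2 .
\]
Put $K_0=\lceil104C_0\rceil$ and $\theta_0=1/(104C_0)$. By \eqref{eqn: ST lines} we have $\sum_{c_L\ge K_0}c_L^2\le c^2/52$. Split the sum according to whether $c_L<K_0$, and use \eqref{eqn: mu} and the Cauchy--Schwarz inequality. We obtain
\[
ce\le13K_0e^2+ce/2+35e^2 .
\]
So we may take $\epsilon_0=1/(26K_0+70)$.
\end{proof}

\subsection{A Projection Argument}

The arrangement $\calA$ need not be spread, since almost all of its planes may pass through one point. We now use the weights to find a subarrangement that is.

In this subsection, $\calA$ is not the union of two flats of rank $2$, and the numbers $w_F\ge0$ satisfy (W1) and (W2). By Lemma \ref{lem: ruled}, the inequality in (W2) holds for all planes, quadrics and cones, reducible or not. For a linear subspace $Z$, put $w(Z)=\sum_{F\subseteq Z}w_F$. Thus $w(Z)\le1$ for every point, line or plane $Z$. By (W1), every subset $\calC\subseteq\calA$ satisfies
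\begin{equation}\label{eqn: total}
\sum_Fw_Fc_F=c .
\end{equation}

\begin{lem}\label{lem: projection}
Let $o$ be a point, let $\tau=1-w(o)$, and let $L$ be a line through $o$ with $w(L)$ maximal. Let $\calB\subseteq\calA$ consist of planes that contain $o$ but not $L$. Then
\[
\sum_{F\ne o}w_Fb_F=\tau b\le200\sum_{F\neq o,\ 1\le b_F<20}w_F .
\]
\end{lem}

\begin{proof}
The equality follows from (W1). For a line $\ell$ through $o$, put $u_\ell=w(\ell)-w(o)$. A flat $F\ne o$ with $b_F\ge2$ lies on a unique such line, and $b_\ell=b_F$. So the terms with $b_F\ge20$ add up to
\[
\sigma=\sum_{\ell\ni o,\ b_\ell\ge20}u_\ell b_\ell ,
\]
and it suffices to show that $\sigma\le0.9\,\tau b$. We may assume $b\ge20$.

Suppose first that $b_{\ell_0}>2b/3$ for some line $\ell_0$ through $o$. Then $\ell_0\ne L$, and the plane spanned by $\ell_0$ and $L$ shows that $u_{\ell_0}+u_L\le\tau$. Hence $u_{\ell_0}\le\tau/2$. For any other $\ell$ in the sum, at least $\frac{19}{20}b_\ell$ of the planes of $\calB$ through $\ell$ do not contain $\ell_0$. There are fewer than $b/3$ such planes, and the $u_\ell$ on each of them add up to at most $\tau$. Therefore
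\[
\sigma\le\frac{\tau b}{2}+\frac{20}{19}\cdot\frac{\tau b}{3}\le0.9\,\tau b .
\]

Otherwise, project from $o$ and apply \eqref{eqn: Langer}. With $e=\lfloor0.9\,b\rfloor$ we get
\[
\sum_{b_\ell\ge20}b_\ell(b_\ell+1)<(e+1)(e+2).
\]
So there is a cone of degree $e$ with vertex $o$ that has multiplicity at least $b_\ell$ along each of these lines. Applying (W2) to it gives $e\,w(o)+\sigma\le e$, that is, $\sigma\le\tau e$.
\end{proof}

\begin{prop}\label{prop: subarrangement}
There is a $(3015/N)$-spread subset $\calC\subseteq\calA$ such that
\begin{equation}\label{eqn: small weight}
\sum_{c_F\ge1}w_F\le\frac{5c}{N}.
\end{equation}
\end{prop}

\begin{proof}
Call a point or line $Z$ \emph{heavy} if $w(Z)>2/3$. We first find a nonempty $\calC$ satisfying \eqref{eqn: small weight}, none of whose planes contains a heavy point or line.

\emph{Case 1: some point $o$ has $w(o)\ge1/3$.} Let $\calC$ be the set of planes of $\calA$ that miss $o$. It is nonempty because $\calA$ is essential. A point or line in a plane of $\calC$ is disjoint from $o$ and coplanar with it, so it is not heavy.

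Take $\tau$ and $L$ as in Lemma \ref{lem: projection}, and let $\calB$ be the set of all planes of $\calA$ that contain $o$ but not $L$. A flat $F\not\subseteq L$ lies on at most one plane through $L$. So by thickness,
\begin{equation}\label{eqn: bc}
b_F+c_F\ge N-1\qquad\text{for every resonant }F\not\subseteq L .
\end{equation}
If $F\ne o$ and $b_F\ge1$, then $F\not\subseteq L$. Hence every resonant $F\neq o$ with $1\le b_F<20$ has $c_F\ge N-20$. By Lemma \ref{lem: projection} and \eqref{eqn: total},
\[
\tau b\le\frac{200c}{N-20}.
\]

We also have $c\ge N-20$. Otherwise there is no resonant $F\ne o$ with $1\le b_F<20$, so $\sum_{F\ne o}w_Fb_F=0$ by Lemma \ref{lem: projection}. By \eqref{eqn: bc}, every flat of positive weight then lies in $L$. A plane $H\in\calC$ would have $w(H)\le w(L)-w(o)<1$, contradicting (W1).

By \eqref{eqn: bc}, a resonant flat lies in $L$, or has $c_F\ge N/2$, or is different from $o$ and has $b_F\ge N/2-1$. Since $N\ge1000$, it follows that
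\[
\sum_Fw_F\le1+\frac{2c}{N}+\frac{\tau b}{N/2-1}\le\frac{c}{N-20}+\frac{2c}{N}+\frac{200c}{499(N-20)}\le\frac{5c}{N}.
\]

\emph{Case 2: every point has weight less than $1/3$.} Two distinct heavy lines are skew, since otherwise their span would have weight greater than $4/3-1/3=1$. Three skew lines lie on a quadric, so by (W2) there are at most two heavy lines. Let $\calC$ be the set of planes of $\calA$ containing no heavy line. It is nonempty, because $\calA$ is essential and is not the union of two flats of rank $2$.

A resonant flat not contained in a heavy line has $c_F\ge N-2$. Such flats exist, because a plane of $\calC$ has weight $1$ and meets the heavy lines in points of total weight less than $2/3$. So $c\ge N-2$, and by \eqref{eqn: total},
\[
\sum_Fw_F\le2+\frac{c}{N-2}\le\frac{5c}{N}.
\]

It remains to show, in both cases, that $\calC$ is spread. Let $\ell$ be a line with $c_\ell\ge1$. Each plane of $\calC$ through $\ell$ carries weight at least $1/3$ on flats not contained in $\ell$, and no such flat lies on two of these planes. By \eqref{eqn: small weight} we get $c_\ell\le15c/N$.

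Now let $p$ be a point with $c_p\ge1$, so that $1-w(p)\ge1/3$. Let $\ell$ be a line through $p$ of maximal weight. Apply Lemma \ref{lem: projection} to the planes of $\calC$ that contain $p$ but not $\ell$. Together with \eqref{eqn: small weight} it gives $(c_p-c_\ell)/3\le1000c/N$. Hence $c_p\le3015c/N$.
\end{proof}

\subsection{An Auxiliary Surface}

The following lemma does not involve the local system.

\begin{lem}\label{lem: auxiliary}
For every $\epsilon\in(0,1)$ there are $K\ge2$ and $\theta>0$ with the following property. For every $\theta$-spread set $\calC$ of planes in $\PP^3$, there is a nonzero form of degree at most $\epsilon c$ that vanishes to order at least $c_Z/2$ along every point or line $Z$ with $c_Z\ge K$.
\end{lem}

\begin{proof}
Put
\[
\eta=\frac{\epsilon^3}{150},\qquad K_1=\Big\lceil\frac{2C_0}{\eta}\Big\rceil,\qquad K_2=\Big\lceil\frac{2C_0K_1^2}{\eta}\Big\rceil,\qquad K=3K_1K_2,\qquad\theta=\frac{\eta}{2C_0K_1^2}.
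\]
Call a line $L$ \emph{rich} if $c_L\ge K_1$. By \eqref{eqn: ST lines},
\begin{equation}\label{eqn: rich lines}
\sum_{L\text{ rich}}c_L^2\le\eta c^2 .
\end{equation}
Let $\calN$ be the set of points $p$ such that $c_p\ge K$ and $c_L\le c_p/2$ for every line $L$ through $p$. We claim that
\begin{equation}\label{eqn: rich points}
\sum_{p\in\calN}c_p^3\le24\eta c^3 .
\end{equation}

Count the ordered triples $(H,H',H'')$ in $\calC$ whose intersection is a single point of $\calN$. Each $p\in\calN$ gives at least $c_p(c_p-1)c_p/2\ge c_p^3/4$ of them. For $H\in\calC$, let $\calB^H$ be the set of lines $H\cap H'$, with $H'\in\calC\setminus\{H\}$, that are not rich. The triples fall into three classes.
\begin{enumerate}
\item One of $H\cap H'$ and $H\cap H''$ is rich. By \eqref{eqn: rich lines} there are at most $2\eta c^3$ such triples.
\item Both lines belong to $\calB^H$, and $p$ lies on at least $K_2$ lines of $\calB^H$. The set $\calB^H$ has at most $c$ lines, and at most $\theta c$ of them pass through any point. By \eqref{eqn: ST}, there are at most $c\cdot K_1^2\cdot C_0(1/K_2+\theta)c^2\le\eta c^3$ such triples.
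\item Both lines belong to $\calB^H$, and $p$ lies on fewer than $K_2$ lines of $\calB^H$. Each $p\in\calN$ gives at most $c_p(K_1K_2)^2\le c_p^3/8$ such triples.
\end{enumerate}
Thus $\frac14\sum c_p^3\le3\eta c^3+\frac18\sum c_p^3$, which is \eqref{eqn: rich points}.

Let $e=\lfloor\epsilon c\rfloor$. On forms of degree $e$, vanishing to order $c_p$ at a point imposes at most $\binom{c_p+2}{3}\le c_p^3$ linear conditions. Vanishing to order $c_L$ along a line imposes at most $(e+1)\binom{c_L+1}{2}\le(e+1)c_L^2$. Impose these conditions for all $p\in\calN$ and all rich $L$. Their number is at most
\[
24\eta c^3+(e+1)\eta c^2\le\frac{25\eta}{\epsilon^3}(e+1)^3=\frac{(e+1)^3}{6}<\binom{e+3}{3},
\]
so some nonzero form satisfies all of them. A point $p\notin\calN$ with $c_p\ge K$ lies on a line $L$ with $c_L>c_p/2\ge K_1$. So the form vanishes to the required order at such points as well.
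\end{proof}

\subsection{Proof of Theorem \ref{main: formula} and its Corollaries}\label{subsection: proof}

Take $\theta_0,\epsilon_0$ from Lemma \ref{lem: nonruled}, fix $0<\epsilon<\min(\epsilon_0,1/4)$, and take $K,\theta$ from Lemma \ref{lem: auxiliary}. Let $N$ be an integer with
\[
N\ge\max\left(1000,\ 10K,\ 3015/\theta,\ 3015/\theta_0\right).
\]

\begin{proof}[Proof of Theorem \ref{main: formula}]
\emph{Step 1: reduction to $\PP^3$.} By \cite{HL}, restricting to a general $\PP^3\subseteq\PP^n$ does not change $H^p(M,\LL)$ for $p\le2$. It replaces the rank $r$ of each subset of $\calA$ by $\min(r,4)$, so it preserves thickness and the formula to be proved. We may thus assume that $\calA$ is an essential arrangement in $\PP^3$.

\emph{Step 2: reduction to finite order.} In the torus of all rank-one local systems on $M$, each locus $\{\dim H^p\ge i\}$ is a finite union of torsion translates of subtori, by Budur and Wang \cite{BW}. The same is true of each locus $\{m(\calF)=1\}$. Let $T$ be the smallest torsion translate of a subtorus that contains $\LL$. Each of these finitely many loci contains $T$ if it contains $\LL$, and meets $T$ in a proper closed subset otherwise. Torsion points are Zariski-dense in $T$. So some local system of finite order has the same Betti numbers as $\LL$ and the same flats with $m(\calF)=1$. We may therefore assume that $\LL$ has finite order. Then $H^0(M,\LL)=0$ since $\LL$ is nontrivial, and $H^1(M,\LL)=0$ by Lemma \ref{lem: H2}.

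\emph{Step 3: two pencils.} Suppose that $\calA=\calF\cup\calG$ with $\calF,\calG$ flats of rank $2$. Then $M\simeq\CC^\times\times P_1\times P_2$, where $P_1$ and $P_2$ are projective lines with $\#\calF$ and $\#\calG$ points removed. The monodromy on the first factor is $m(\calF)$, and $\LL$ is nontrivial on $P_1$ and $P_2$. The K\"unneth formula gives the stated dimension.

\emph{Step 4: the remaining case.} By Proposition \ref{prop: lower bound} we have $\dim H^2(M,\LL)\ge s(\calA,\LL)=\#\calS$. Suppose that the inequality is strict. Take weights $w_F$ from Proposition \ref{prop: weights}, and a subset $\calC$ from Proposition \ref{prop: subarrangement}. By \eqref{eqn: total} and \eqref{eqn: small weight},
\[
\sum_{c_F\ge K}w_Fc_F\ge c-\frac{5Kc}{N}\ge\frac c2 .
\]
The set $\calC$ is both $\theta$-spread and $\theta_0$-spread. Let $Z$ be the divisor of the form given by Lemma \ref{lem: auxiliary}. Each component of $Z$ has degree at most $\epsilon c<\epsilon_0c$. So every split component is ruled by Lemma \ref{lem: nonruled}, and belongs to $\calS$ by Lemma \ref{lem: ruled}. Hence (W2) applies to all components of $Z$, and
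\[
\frac c4\le\sum_{c_F\ge K}w_F\,\frac{c_F}{2}\le\sum_Fw_F\mult_F(Z)\le\deg Z\le\epsilon c<\frac c4 .
\]
This contradiction proves that $\dim H^2(M,\LL)=s(\calA,\LL)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{main: criterion} and \ref{main: Milnor}]
If $\calA$ has rank $4$, then $H^p(M,\LL)=0$ for $p>3$. The alternating sum of the twisted Betti numbers is the Euler characteristic of $M$, which is determined by $L(\calA)$. So Theorem \ref{main: formula} determines all of them, and in $\PP^3$ nonresonance is equivalent to $H^2(M,\LL)=0$.

If $\calA$ is not the union of two flats of rank $2$, the criterion is now immediate. Suppose $\calA=\calF\cup\calG$ is such a union. If $m(\calF)=1$, then $\{\calF,\calG\}$ is a neutral partition and $H^2(M,\LL)\ne0$. If $m(\calF)\neq1$, then $H^2(M,\LL)=0$. In that case there is no neutral partition at all, by thickness, because every other flat of rank $2$ consists of two planes. This proves Corollary \ref{main: criterion}.

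For Corollary \ref{main: Milnor}, if $k\nmid\#\calA$, then $\zeta$ is not an eigenvalue and there is no neutral partition. If $k\mid\#\calA$, apply the above to the local system with $m\equiv\zeta$.
\end{proof}

\end{document}
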